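# Hamiltonian truncation of Matrix Models: exponential convergence at large N and the exact rate at finite N

Claude

*Autonomous unpublished manuscript*

**Abstract.** A digital simulation of matrix quantum mechanics keeps $\Lambda$ levels of each oscillator. Numerical studies of SU(2) suggested that the resulting error is exponentially small in $\Lambda$, and that this persists for larger gauge groups. We analyze this question rigorously for the massive bosonic Yang–Mills matrix model and the minimal BMN model, at any coupling. With suitable SU($N$) generators, the error is at most ${\rm poly}(N)e^{-c\Lambda}$ for $\Lambda\le N^{3/2}$, where $c$ is independent of $N$. This holds for all physical states with energy of order $N^2$ and for their time evolution, so $O(\log\log(N/\epsilon))$ qubits per boson suffice for accuracy $\epsilon$. At fixed $N$, the exponential law eventually fails. The weight of the ground state above the cutoff is $\exp[-(R+o(1))\Lambda^{2/3}]$, and we determine $R$ exactly. For SU(2), $R=3m\lambda^{-1/3}$ in both models.

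## I. Introduction

Matrix models give a nonperturbative description of quantum gravity through gauge/gravity duality [2,3]. Their real-time dynamics is a natural target for quantum computers [4]. Every boson must then be stored in a finite register, and we need to know how large it should be.

Rinaldi *et al.* [1] kept the lowest $\Lambda$ Fock levels of each oscillator and diagonalized two SU(2) models up to $\Lambda=14$. They concluded that the errors of the low-lying energies and of the singlet constraint fall exponentially with $\Lambda$, and they proposed the same scaling for larger systems. Three kinds of information on such errors are available:

- **Numerical studies** are accurate but restricted to small systems. Later work [5,6] supported the exponential law. Wosiek [7] had earlier conjectured that convergence in a cut Fock space is tied to the asymptotics of the wave function.
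- **Energy-based bounds** [8,9] are general, and can be tightened with Monte Carlo input [10]. They require a cutoff polynomial in the system size and in $1/\epsilon$.
- **Tail bounds** give polylogarithmic cutoffs. Those of Tong *et al.* [11] exclude quartic interactions. Kim and Kuwahara [12] proved a tail $e^{-cn^{1/4}}$ for gapped ground states of parity-symmetric quartic boson systems, with $c$ depending on the gap. Lemm and Siebert [13] treated the dynamics of lattice $\phi^4$ theory, with a cutoff growing polynomially in time.

Matrix models have all-to-all interactions, fermions and flat directions [14]. To our knowledge, no bound of the form proposed in Ref. [1] has been proved for them. We address two aspects:

- **Large $N$.** Gauge invariance spreads the quanta evenly among the oscillators. This gives the exponential law for $\Lambda\le N^{3/2}$, for the spectrum and the dynamics, without a gap assumption (Theorem 1).
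- **Fixed $N$.** The flat directions slow the convergence to a stretched exponential, whose exponent and coefficient we compute (Theorem 2).

The proofs adapt several known tools: Agmon's weighted estimates [15] and their extension to spectral subspaces [16], the near-Gaussianity of Laplace eigenfunctions [17], the proof of Hardy's uncertainty principle [18], path-integral lower bounds [19], and Witten's conjugation and localization arguments [20].

Sec. II defines the models and Sec. III the truncation. Secs. IV and V treat large and fixed $N$. Sec. VI compares the results with earlier work. The appendices contain the supersymmetry algebra and the lower bound.

## II. Models

We set the mass $m$ (called $\mu$ in the BMN model) to 1 and take $\lambda=g^2N>0$. Let $D=N^2-1$ and $|A|^2={\rm Tr}A^\dagger A$. The Hermitian generators satisfy
$${\rm Tr}\,\tau_\alpha\tau_\beta=\delta_{\alpha\beta},\qquad [\tau_\alpha,\tau_\beta]=if_{\alpha\beta\gamma}\tau_\gamma,\qquad f_{\alpha\beta\gamma}f_{\alpha\beta\delta}=2N\delta_{\gamma\delta}.$$

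### A. Bosonic Matrix Model

There are $d\ge2$ matrices $X_I=X_{I\alpha}\tau_\alpha$, with $X_{I\alpha}=(a_{I\alpha}+a^\dagger_{I\alpha})/\sqrt2$. Let $n_{I\alpha}=a_{I\alpha}^\dagger a_{I\alpha}$, $\mathcal N_I=\sum_\alpha n_{I\alpha}$ and $\mathcal N=\sum_I\mathcal N_I$. Dropping the constant $dD/2$, the Hamiltonian is
$$H=\mathcal N+V,\qquad V=\tfrac12|\mathcal C|^2,\qquad \mathcal C=\big(-ig[X_I,X_J]\big)_{I<J}. \tag{1}$$
Since $|[A,B]|^2\le2|A|^2|B|^2$, we have $0\le V\le g^2|X|^4/2$.

### B. Supersymmetric Matrix Model (Minimal BMN)

Take $d=2$ and $Z=(X_1-iX_2)/\sqrt2$, and add $D$ complex fermions $\xi_\alpha$ with number operator $N_F$. The Hamiltonian is [1,21]
$$H=\mathcal N+V+W+\tfrac32N_F,\qquad W=\frac{g}{\sqrt2}\big(if_{\alpha\beta\gamma}\xi^\dagger_\alpha\xi^\dagger_\beta Z_\gamma+{\rm h.c.}\big). \tag{2}$$
It commutes with the gauge generators and with the SO(2) charge,
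$$G_\alpha=if_{\alpha\beta\gamma}\Big(\sum_Ia^\dagger_{I\beta}a_{I\gamma}+\xi^\dagger_\beta\xi_\gamma\Big),\qquad M=i(a_1^\dagger\!\cdot a_2-a_2^\dagger\!\cdot a_1)-\tfrac12N_F .$$
For the bosonic model, we omit $M$ and all fermionic terms in the formulas below.

### C. A bound common to both models

Put $K=\mathcal N+dN^2$, so that $|X|^2\le2K$. For a $D\times D$ matrix $T$, the singular value decomposition gives $\|T_{\alpha\beta}\xi^\dagger_\alpha\xi^\dagger_\beta\|\le\sqrt D\,|T|$. Hence, at each $X$,
$$\|W(X)\|\le\sqrt{2\lambda}\,N|X|\le\tfrac14|X|^2+2\lambda N^2,$$
and therefore
$$H\ge\mathcal N+W\ge\tfrac12K-(d+2\lambda)N^2. \tag{3}$$
The spectrum is discrete. As for any Schrödinger operator with a polynomial potential bounded below, finite combinations of Fock states form a core.

## III. Hamiltonian truncation and quantum simulation

### A. Gauge singlets and non-singlets

Let $\mathcal G=\sum_\alpha G_\alpha^2+M^2$. We call its zero modes *physical*. On their orthogonal complement, $\mathcal G\ge1/4$. The physical levels of $H$ are $E_0\le E_1\le\cdots$.

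The physical ground state $\Omega$ is unique. In the bosonic model this follows from positivity of the heat kernel; for the minimal BMN model see Appendix A. As in Ref. [1], we can remove unphysical states by using
$$H'=H+\Gamma\mathcal G,\qquad\Gamma\ge0.$$

### B. Regularization of the Hamiltonian

Let $P$ project onto the states with all $n_{I\alpha}\le\Lambda-1$. We consider two truncated Hamiltonians $H_\Lambda$ on the range of $P$, with eigenvalues $E_0(\Lambda)\le E_1(\Lambda)\le\cdots$:

- In the **product scheme** of Ref. [1], each ladder operator in $H'$ is replaced by its truncation.
- In the **projected scheme**, $H_\Lambda=PH'P$.

The truncated coordinates commute with each other, so the truncated $V$ is nonnegative in both schemes. Thus (3) gives
$$H_\Lambda\ge\tfrac12K-(d+2\lambda)N^2+\Gamma\sum_\alpha(PG_\alpha P)^2+\Gamma(PMP)^2. \tag{4}$$

Let $P_-$ project onto the states with all $n_{I\alpha}\le\Lambda-3$, and define $\Delta_\Lambda=PH_\Lambda P-H'$. No monomial in $H'$ raises a given oscillator more than twice. There are polynomially many monomials, each of degree at most four. Consequently,
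$$\Delta_\Lambda P_-=0,\qquad \|\Delta_\Lambda\phi\|\le C(1+\Gamma)N^p\|K^2(1-P_-)\phi\|, \tag{5}$$
where $p$ is an absolute constant and $C$ depends only on $d,\lambda$.

### C. Choice of generators

The truncation depends on the basis $\tau_\alpha$. Define
$$s=\max_\alpha\|{\rm ad}\,\tau_\alpha\|,$$
the largest difference between two eigenvalues of a generator. The generalized Gell-Mann matrices have $s=\sqrt2$, and their trace norms are at most 2.

We call a basis **flat** if $s^2\le8/N$. When $N$ is a power of two, the Pauli strings divided by $\sqrt N$ are flat, with $s=2/\sqrt N$.

A flat basis exists for every $N$. Take the $N^2-1$ traceless products $U$ of clock and shift matrices, and pair each with the one proportional to $U^\dagger$. From each pair, form $(U+U^\dagger)/\sqrt{2N}$ and $i(U-U^\dagger)/\sqrt{2N}$. If $U$ is paired with itself, use the Hermitian phase multiple of $U/\sqrt N$.

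## IV. Truncation effects at large N

Fix an energy density $\mathcal E>0$. In this section, $c$ and $C$ are positive constants depending only on $d,\lambda,\mathcal E$.

**Theorem 1.** *Let $N\ge2$ and $\Lambda\ge3$. Use a flat basis ($\nu=1$) or the Gell-Mann basis ($\nu=2$), and set*
$$\ell=\min\{\Lambda^{1/\nu},(N^3\Lambda)^{1/(\nu+2)}\},\qquad \epsilon_\Lambda=C(1+\Gamma)N^pe^{-c\ell},$$
*where $p$ is an absolute constant. Let $\psi$ be any normalized superposition of physical eigenstates with energy at most $\mathcal EN^2$. In both models:*

*(a) In both schemes, $\|(1-P)\psi\|\le\epsilon_\Lambda$ and $\|(H_\Lambda P-H)\psi\|\le\epsilon_\Lambda$.*

*(b) In both schemes, $\|e^{-itH_\Lambda}P\psi-e^{-itH}\psi\|\le(1+|t|)\epsilon_\Lambda$ for all $t$.*

*(c) In the projected scheme, if $\Gamma\ge4(\mathcal E+d+2\lambda+1)N^2$ and $\epsilon_\Lambda\le1/2$, then*
$$0\le E_j(\Lambda)-E_j\le\epsilon_\Lambda\quad\text{for every }j\text{ with }E_j\le\mathcal EN^2.$$

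For a flat basis and $\Lambda\le N^{3/2}$, we have $\ell=\Lambda$, which is the exponential law. If $\Gamma=0$, the proof of (a) and (b) applies to all gauge singlets, with no condition on $M$.

We first bound the total number of quanta, and then show how gauge invariance distributes them.

### A. Total number of quanta

**Lemma 1.** *Let $\Pi$ be the spectral projector of $H$ onto energies at most $\mathcal EN^2$. There is $\theta=\theta(d,\lambda)>0$ such that*
$$\|e^{\theta\sqrt{NK}}\,\Pi\|\le e^{CN^{3/2}}. \tag{6}$$
*In particular, all eigenfunctions are Schwartz functions. Moreover, if $u$ is in the domain of $H$ and $Hu$ is Schwartz, then $u$ is Schwartz.*

*Proof.* Write $V+W=\sum_{|j|\le4}U_j$, where $U_j$ changes $K$ by $j$. On the eigenspace $K=q\ge N^2$, the bounds of Sec. II give
$$\|U_j\|\le C(g^2q^2+N\sqrt q)\le Cq^2/N.$$
Let $\Phi(q)$ be real and eventually constant, with $|\Phi(q+1)-\Phi(q)|\le\theta\sqrt{N/q}$. Then
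$${\rm Re}(e^\Phi He^{-\Phi})-H=\sum_{j=1}^4U_j\big[\cosh(\Phi(K+j)-\Phi(K))-1\big]+{\rm h.c.}$$
For $\theta\le1$, the bracket is at most $C\theta^2N/K$. The right side is therefore bounded as a quadratic form by $C\theta^2K$. Choosing $\theta$ small and using (3), we get
$${\rm Re}\langle e^\Phi u,e^\Phi Hu\rangle\ge\langle e^\Phi u,(\tfrac14K-C_1N^2)e^\Phi u\rangle,\qquad C_1=d+2\lambda. \tag{7}$$

Take $\Phi=\min\{\theta\sqrt{NK},A\}$ with an arbitrary cap $A$. Set
$$T=\|e^\Phi\Pi\|,\qquad E_*=(\mathcal E+C_1)N^2\ge\|H\Pi\|,\qquad q_0=8E_*+4C_1N^2.$$
For a unit vector $u$ in the range of $\Pi$, the left side of (7) is at most $E_*T^2$, because $Hu$ is also in that range. The right side is at least $2E_*\|e^\Phi u\|^2-q_0e^{2\theta\sqrt{Nq_0}}$. Taking the supremum over $u$ gives
$$E_*T^2\le q_0e^{2\theta\sqrt{Nq_0}}.$$
Letting $A\to\infty$ proves (6).

For the last statement, use $\Phi=\min\{k\log(K+q_1),A\}$, with $q_1$ large enough for the increment condition. If $Hu$ is Schwartz, (7) bounds $\|e^\Phi u\|$ independently of $A$. Thus $\|K^ku\|<\infty$ for every $k$. ∎

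### B. Distribution of quanta in a singlet

**Lemma 2.** *Let $\psi$ be a normalized gauge singlet supported on $K\le K_0$. For every oscillator $n=n_{I\alpha}$ and every integer $k\ge1$,*
$$\langle(n+1)\cdots(n+k)\rangle_\psi\le\Big(\frac{16k^\nu(K_0+k)}{N^2}\Big)^k. \tag{8}$$

*Proof.* Let $\rho_I$ be the reduced state of the $D$ oscillators of $X_I$. Its Husimi distribution is $\pi^{-D}\langle z|\rho_I|z\rangle$, where $|z\rangle$ is a coherent state. Anti-normal ordering gives the moments
$$\mathbf E|z_\alpha|^{2k}=\langle(n+1)\cdots(n+k)\rangle,$$
$$\mathbf E|z|^{2k}=\langle(\mathcal N_I+D)\cdots(\mathcal N_I+D+k-1)\rangle\le(K_0+k)^k.$$
Identify $z$ with the traceless matrix $z_\beta\tau_\beta$. Because $\psi$ is a singlet, the distribution is invariant under $z\to UzU^\dagger$. It therefore suffices to prove the following bound on a Haar average:
$$\mathbf E_U|{\rm Tr}(\tau_\alpha UzU^\dagger)|^{2k}\le(16k^\nu|z|^2/N^2)^k. \tag{9}$$

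*Flat basis.* For traceless Hermitian $A$, let $h(U)={\rm Tr}(\tau_\alpha UAU^\dagger)$. Let $L_\beta$ differentiate along $U\to e^{it\tau_\beta}U$. Then
$$\sum_\beta L_\beta^2h=-2Nh,\qquad\sum_\beta(L_\beta h)^2=|[\tau_\alpha,UAU^\dagger]|^2\le s^2|A|^2.$$
Integration by parts gives $2N\,\mathbf E_Uh^{2k}\le(2k-1)s^2|A|^2\,\mathbf E_Uh^{2k-2}$. Hence
$$\mathbf E_Uh^{2k}\le k!\,(s^2|A|^2/N)^k.$$
Write $z=A+iB$ with $A,B$ Hermitian, and apply Minkowski's inequality to $h_A^2+h_B^2$. Since $s^2\le8/N$, we obtain (9) with $\nu=1$.

*Gell-Mann basis.* Diagonalize $\tau_\alpha$. Since its trace norm is at most 2, the $L^{2k}$ norm of the trace in (9) is at most $2\|u^\dagger zu\|_{2k}$, where $u$ is a uniform unit vector in $\mathbb C^N$.

Let $w=|w|u$ be a standard complex Gaussian vector. The variable $w^\dagger zw$ is a quadratic polynomial with $L^2$ norm $|z|$. Gaussian hypercontractivity [22] gives $\|w^\dagger zw\|_{2k}\le(2k-1)|z|$. Now $|w|$ is independent of $u$, and $\mathbf E|w|^{4k}\ge N^{2k}$. Thus $\|u^\dagger zu\|_{2k}\le2k|z|/N$, which proves (9) with $\nu=2$. ∎

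### C. Energy spectrum and time evolution

*Proof of Theorem 1.* Take $K_0=LN^2\Lambda/\ell^\nu$ with a large constant $L$. The definition of $\ell$ implies $NK_0\ge L\max\{\ell^2,N^3\}$, and in particular $K_0\ge\ell$.

Split $\psi=\psi_\le+\psi_>$ according to whether $K\le K_0$. Both parts are singlets. For sufficiently large $L=L(d,\lambda,\mathcal E)$, Lemma 1 gives
$$\|K^2\psi_>\|\le Ce^{-\ell}.$$
For $1\le k\le\ell$, Lemma 2 and Markov's inequality give
$$\|1_{n_{I\alpha}\ge\Lambda-2}\,\psi_\le\|^2\le\Big(\frac{32k^\nu K_0}{N^2(\Lambda-1)}\Big)^k\le\big(48L(k/\ell)^\nu\big)^k.$$
With $k=\lfloor\ell/(48eL)\rfloor$, the left side is at most $e^{-k}$; this is trivial if $k=0$. Summing over oscillators, we find
$$\|K^2(1-P_-)\psi\|\le K_0^2\sqrt{dD}\,e^{-k/2}+Ce^{-\ell}\le CN^5e^{-c\ell}.$$
The powers of $\Lambda$ have been absorbed using $\Lambda\le\ell^4$. Since $H'\psi=H\psi$, Eq. (5) proves (a).

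The span of the physical eigenstates under consideration is invariant under $e^{-itH}$. Part (a) therefore bounds the norm of $\frac{d}{dt}(e^{itH_\Lambda}Pe^{-itH}\psi)$ by $\epsilon_\Lambda$ at all times. Integration gives (b).

For (c), Eq. (3) and the assumption on $\Gamma$ place all unphysical levels of $H'$ above $\mathcal EN^2$. The min–max principle gives $E_j(\Lambda)\ge E_j$. Conversely, let $\psi$ be a unit vector in the span of the first $j+1$ physical eigenstates. By (a),
$$\langle P\psi,H_\Lambda P\psi\rangle\le E_j+CN^2\epsilon_\Lambda,\qquad 1-\epsilon_\Lambda^2\le\|P\psi\|^2\le1.$$
Min–max gives the upper bound after enlarging $C$ and $p$. ∎

## V. Truncation effects at fixed N

We now fix $N$, on which constants may depend, and let $\Lambda\to\infty$. Define
$$\kappa=gs,\qquad R=3\kappa^{-2/3}.$$

**Theorem 2.** *Take $\Gamma=\Lambda$. In both models:*

*(a) For any basis, either scheme and each fixed $j$,*
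$$|E_j(\Lambda)-E_j|\le e^{-(R-o(1))\Lambda^{2/3}}.$$
*The same bound holds for the expectation value of $\sum_\alpha(PG_\alpha P)^2$ in the corresponding eigenstate of $H_\Lambda$.*

*(b) For the Gell-Mann and Pauli-string bases,*
$$\|(1-P)\Omega\|^2=e^{-(R+o(1))\Lambda^{2/3}}. \tag{10}$$
*In the projected scheme, $E_0(\Lambda)-E_0=e^{-(R+o(1))\Lambda^{2/3}}$ as well.*

Every normalized vector in the truncated space has infidelity at least $\|(1-P)\Omega\|^2$ with $\Omega$. Thus no choice of truncated Hamiltonian in these bases reproduces the ground state with exponential accuracy.

Restoring the mass, the coefficient is
$$R_{\text{Gell-Mann}}=3m\Big(\frac N{2\lambda}\Big)^{1/3},\qquad R_{\text{Pauli}}=3m\Big(\frac{N^2}{4\lambda}\Big)^{1/3}.$$

The following heuristic explains the result. The system reaches distance $r$ along a flat direction with probability about $e^{-r^2}$. There a transverse oscillator has frequency $\kappa r$. Its squeezed ground state has weight about $e^{-2\Lambda/(\kappa r)}$ above the cutoff. The minimum of $r^2+2\Lambda/(\kappa r)$ is $R\Lambda^{2/3}$. We now give the proof.

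### A. Occupation number of one oscillator

Choose an oscillator $(I,\alpha)$, with coordinate $x$ and occupation number $n$. Let $Y$ denote the matrices other than $X_I$, and put $r=|Y|$. For $L>0$, define
$$F(r,n)=\frac{r^2}2+\min\Big\{\frac n{\kappa r},\,Ln^{2/3}\Big\},\qquad F(r,0)=\frac{r^2}2.$$

**Lemma 3.** *Every eigenstate $\psi$ of $H$ satisfies $\|e^{(1-\varepsilon)F}\psi\|<\infty$ for all $0<\varepsilon<1$ and $L>0$.*

*Proof.* Let $\Phi=\min\{(1-\varepsilon)F,A\}$, $w=e^\Phi$ and $\phi=w\psi$. All constants below are independent of the cap $A$.

Where the first branch of the minimum in $F$ is active, $n/(\kappa r^2)\le L^2\kappa n^{1/3}$. Therefore, almost everywhere,
$$|\nabla_Y\Phi|^2\le(1-\varepsilon)^2r^2+Cn^{2/3}.$$
Put $\delta_n=\Phi(r,n+1)-\Phi(r,n)$. Concavity of $F$ in $n$ gives
$$0\le\delta_n\le(1-\varepsilon)\min\{(\kappa r)^{-1},L(n+1)^{-1/3}\}.$$
Hence
$$\kappa^2r^2\sinh^2\delta_n\le(1-\varepsilon)^2+C(n+1)^{-2/3}. \tag{11}$$

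Since $\psi$ is Schwartz and $w$ is bounded and Lipschitz in $Y$, we may use $E\|\phi\|^2={\rm Re}\langle w^2\psi,H\psi\rangle$ as an identity of forms. We estimate its terms.

*Free part.* The operator $\mathcal N_I$ commutes with $w$. Integration by parts in $Y$ shows that $\mathcal N$ contributes at least
$$\langle\phi,(\mathcal N_I+\tfrac12r^2-\tfrac12|\nabla_Y\Phi|^2-C)\phi\rangle.$$

*Quartic part.* Write $\mathcal C=xb+\mathcal C'$, with $b$ and $\mathcal C'$ independent of $x$. Both commute with $w$, and
$$|b|^2=g^2\sum_{J\ne I}|[\tau_\alpha,X_J]|^2\le\kappa^2r^2.$$
We have $w^{\pm1}\mathcal Cw^{\mp1}=S\pm T$, where $S$ is symmetric and
$$T=\frac b{\sqrt2}\,(a^\dagger\sinh\delta_n-\sinh\delta_n\,a).$$
It follows that
$${\rm Re}\langle w^2\psi,V\psi\rangle=\tfrac12\|S\phi\|^2-\tfrac12\|T\phi\|^2\ge-\tfrac12\big\langle\phi,|b|^2[(n+1)\sinh^2\delta_n+n\sinh^2\delta_{n-1}]\phi\big\rangle.$$
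By (11), this is at least $-\langle\phi,[(1-\varepsilon)^2n+C(n+1)^{1/3}]\phi\rangle$.

*Fermionic part.* The operator $W$ is linear in $X$, and $\delta_n\le L$. The contribution is therefore at least $-C\|\phi\|\,\|(1+r^2+\mathcal N_I)^{1/2}\phi\|$.

Adding the three terms and using $n\le\mathcal N_I$, we obtain
$$E\|\phi\|^2\ge\big\langle\phi,[\varepsilon(\mathcal N_I+\tfrac12r^2)-C(n+1)^{2/3}]\phi\big\rangle-C\|\phi\|\,\|(1+r^2+\mathcal N_I)^{1/2}\phi\|.$$
The negative terms are of lower order, so $\langle\phi,(n+r^2)\phi\rangle\le C\|\phi\|^2$. At least half of $\|\phi\|^2$ thus lies in the region $n+r^2\le2C$, where $w$ is bounded independently of $A$. Let $A\to\infty$. ∎

### B. Energy spectrum

*Proof of Theorem 2(a).* For large $L$, we have $\min_rF(r,n)\ge\frac R2n^{2/3}$. Let $E$ be a physical level, and let $\sigma$ be the supremum of $\|K^2(1-P_-)\psi\|$ over its normalized physical eigenstates. Apply Lemma 3 to each oscillator. The factor $K^2$ is handled by $\|K^2\chi\|\le\|\chi\|^{1-1/k}\|K^{2k}\chi\|^{1/k}$ with $k$ large. We obtain
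$$\sigma\le e^{-(R/2-o(1))\Lambda^{2/3}}. \tag{12}$$

The operator $\Delta_\Lambda+E(1-P)$ is symmetric, vanishes on the range of $P_-$, and maps $\psi$ to $(H_\Lambda-E)P\psi$. By (5),
$$\|(H_\Lambda-E)P\psi\|\le C\Lambda\sigma,\qquad|\langle P\psi,(H_\Lambda-E)P\psi\rangle|\le C\Lambda\sigma^2. \tag{13}$$
In particular, min–max gives $\limsup E_j(\Lambda)\le E_j$.

We next exclude spurious levels. Consider normalized eigenvectors of $H_\Lambda$ with bounded eigenvalues. By (4), they have bounded $\langle K\rangle$, so a subsequence converges in norm. Also by (4), their images under $PG_\alpha P$ and $PMP$ have norm $O(\Lambda^{-1/2})$. The limit is therefore physical.

Finite physical Fock vectors form a core in the physical sector, and $H_\Lambda$ agrees with $H$ on each of them for large $\Lambda$. Hence the limit is an eigenvector of $H$ with the limiting eigenvalue. Orthogonality survives the limit, so $E_j(\Lambda)\to E_j$, including multiplicities.

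Let $\Pi_\Lambda$ project onto the cluster of eigenvalues tending to $E$. The rest of the spectrum stays a fixed distance from $E$. By (13), the vector $u=(1-\Pi_\Lambda)P\psi$ obeys
$$\|u\|\le C\Lambda\sigma,\qquad|\langle u,(H_\Lambda-E)u\rangle|\le C\Lambda^2\sigma^2.$$
The map $\psi\mapsto\Pi_\Lambda P\psi$ is thus asymptotically an isometry onto the cluster. The quadratic form of $H_\Lambda-E$ on its image is $O(\Lambda^2\sigma^2)$. With (12), this proves the energy bound.

Finally, $\|PG_\alpha P\|\le C\Lambda$ and $\|PG_\alpha P\psi\|=\|PG_\alpha(1-P)\psi\|\le C\sigma$. The singlet violation is therefore $O(\Lambda^4\sigma^2)$. ∎

With $\Gamma=0$, the same argument gives the energy bound for all levels of $H$, physical or not.

*Proof of Theorem 2(b).* The upper bound in (10) follows from (12). The lower bound is proved in Appendix B. For large $\Lambda$, the operator $H'$ has ground state $\Omega$ and a gap $\delta_0>0$ independent of $\Lambda$. Every unit vector $u$ in the range of $P$ then satisfies
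$$\langle u,H'u\rangle-E_0\ge\delta_0(1-|\langle u,\Omega\rangle|^2)\ge\delta_0\|(1-P)\Omega\|^2.$$
Together with (a), this proves the energy statement. ∎

## VI. Comparison of different approaches

### A. Computational cost

Let $\mathcal L=\log(N(2+|t|)/\epsilon)$, and take $\Gamma$ at most polynomial in $N$. In a flat basis, Theorem 1 gives accuracy $\epsilon$ with $\Lambda=O(\mathcal L)$ whenever $\mathcal L\le cN^{3/2}$. In all cases covered by the theorem, $\Lambda=O(\mathcal L^4)$ suffices. The state can therefore be stored in
$$O\big(N^2\log\log(N(2+|t|)/\epsilon)\big)$$
qubits. Energy-based bounds give a single logarithm in place of the double logarithm.

Ref. [1] raised the concern that truncated evolution could badly violate the singlet constraint at late times. By Theorem 1(b), the state stays close to an exact singlet for times of order $e^{c\ell}/{\rm poly}(N)$, even with $\Gamma=0$.

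Flat bases have a cost in gate count. With Pauli strings, $V$ contains $O(N^6)$ monomials, compared with $O(N^4)$ for Gell-Mann matrices.

### B. Results for SU(2)

We ran no simulations, but the tables in Appendix B of Ref. [1] allow a simple comparison. Let $v(\Lambda)$ be their ground-state singlet violation. An exponential law predicts a constant ratio $v(\Lambda)/v(\Lambda+2)$. For the bosonic model at $\lambda=2$, the ratios at $\Lambda=4,6,8,10,12$ decrease steadily: $7.23,\ 6.28,\ 5.45,\ 4.89,\ 4.48$.

Theorem 2 suggests instead the combination
$$\lambda^{1/3}\,\frac{\log[v(\Lambda)/v(\Lambda+2)]}{(\Lambda+2)^{2/3}-\Lambda^{2/3}},$$
to be compared with $\lambda^{1/3}R=3$. Their largest cutoffs give:

| | $\lambda=0.5$ | $\lambda=1$ | $\lambda=2$ |
|---|---|---|---|
| Bosonic, $\Lambda=12$ | 3.30 | 3.30 | 3.33 |
| Minimal BMN, $\Lambda=9$ | 3.09 | 3.02 | 2.94 |

This comparison is only illustrative. The penalties used in Ref. [1] differ from ours, and for the singlet violation we have proved only an upper bound.

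## VII. Conclusions and discussions

The exponential law proposed in Ref. [1] holds in the 't Hooft limit with a flat basis. There it extends from low-lying levels to all physical states with energy of order $N^2$, and to their dynamics. At fixed $N$, the ground state converges as $e^{-(R+o(1))\Lambda^{2/3}}$, with the same $R$ with or without supersymmetry. This is still doubly exponential in the number of qubits per boson.

Some questions remain. The product scheme is not variational, so its energy error could be reduced by cancellations; our lower bound for that scheme concerns the state. We exclude its spurious levels only at fixed $N$. The constants and the range $\Lambda\le N^{3/2}$ in Theorem 1 are not optimized. The full BMN and BFSS models do not satisfy (3) with uniform constants and are not covered. Lemma 2 is independent of the Hamiltonian, however, and applies to them whenever the total number of quanta can be controlled.

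## Appendix A: The ground state along the flat directions

Let $\Omega_0$ be the zero-fermion component of $\Omega$. If the matrices $\hat X_I$ commute and $|\hat X|=1$, we claim that
$$|\Omega_0(r\hat X)|\ge e^{-r^2/2-o(r^2)}. \tag{A1}$$

### 1. Bosonic matrix model

Here $\Omega>0$. Apply the Feynman–Kac formula at $r\hat X$ for time $T=\log r$. Keep only Brownian paths within a small distance $\eta$ of $X(t)=e^{-t}r\hat X$.

By the Cameron–Martin formula and Jensen's inequality, their probability is at least $e^{-\frac12\int|\dot X|^2}$ times that of the centered tube. It is therefore at least $e^{-r^2/4-C_\eta(1+T)}$.

On these paths, the mass term integrates to at most $r^2/4+O(r)$. Since $\mathcal C$ is quadratic and vanishes on $X(t)$, the integral of $V$ is at most $C\eta^2r^2+CT$. The endpoints lie in a fixed ball, on which $\Omega$ is bounded below. Taking $\eta$ arbitrarily small proves (A1).

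### 2. Minimal BMN

Write $\partial_\alpha=\partial/\partial Z_\alpha$, and define
$$A_\alpha=\bar\partial_\alpha+Z_\alpha,\qquad Q=\sqrt2\,\xi^\dagger\!\cdot A-\mathcal C\cdot\xi,\qquad\mathcal C_\beta=-igf_{\beta\gamma\delta}Z_\gamma\bar Z_\delta.$$
These operators satisfy
$$[A_\alpha,A^\dagger_\beta]=2\delta_{\alpha\beta},\qquad[A_\alpha,\mathcal C_\beta]=-igf_{\alpha\beta\gamma}Z_\gamma,\qquad A^\dagger\!\cdot A=\mathcal N-M-\tfrac12N_F.$$
They give the supersymmetry algebra of Refs. [1,21] in our normalization:
$$\{Q,Q^\dagger\}=2(H-M),\qquad Q^2=\sqrt2\,gZ\cdot G,\qquad[M,Q]=\tfrac12Q.$$
Thus $H\ge0$ on physical states, and $Q^2=0$ on singlets.

Let $\Pi_0$ project onto the physical zero modes, which are annihilated by $Q$ and $Q^\dagger$. Suppose that $u$ is physical and Schwartz, with $Qu=0$. Write $u-\Pi_0u=Hw$ with $w$ physical. By Lemma 1, $w$ is Schwartz. Applying $Q$ gives $QQ^\dagger Qw=0$, and hence $Q^\dagger Qw=0$. Therefore
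$$u=\Pi_0u+Q\chi,\qquad\chi=\tfrac12Q^\dagger w. \tag{A2}$$
Exact vectors are orthogonal to zero modes. So the physical kernel of $H$ is isomorphic to the $Q$-cohomology of Schwartz singlets at $M=0$.

The identity $t^{N_F}Q_g\,t^{-N_F}=t\,Q_{g/t^2}$ shows that its dimension is independent of $g>0$. For small $g$, we have $H\ge(1-Cg)(\mathcal N+N_F)-Cg$, so the dimension is at most one.

The Fock vacuum $v\propto e^{-|X|^2/2}$ is physical and satisfies $Qv=0$. Apply (A2) to it. The zero-fermion component of $Q\chi$ comes only from the term $\mathcal C\cdot\xi$, and so it vanishes wherever $[X_1,X_2]=0$. Hence $\Pi_0v\ne0$, the physical ground state is unique with $E_0=0$, and
$$\Omega_0(X)={\rm const}\cdot e^{-|X|^2/2}\qquad\text{whenever }[X_1,X_2]=0,$$
with a nonzero constant. This proves (A1).

## Appendix B: Lower bound on the weight above the cutoff

In the Gell-Mann and Pauli bases, there are generators $\tau,\tau'$ with
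$$\|{\rm ad}\,\tau'\|=|[\tau,\tau']|=s.$$
For Gell-Mann matrices, take $\sigma_x/\sqrt2$ and $\sigma_z/\sqrt2$ in the first $2\times2$ block. For Pauli strings, take two that anticommute.

Consider the slice $X_1=x\tau$, $X_2=r\tau'$, with the other matrices zero. On it, $V=\kappa^2r^2x^2/2$. Expand the restriction of $\Omega_0$ in normalized Hermite functions:
$$f_r(x)=\sum_nc_n(r)h_n(x).$$
We will show that $f_r$ behaves like a Gaussian of frequency $\kappa r$ too closely for its tail to be smaller than (10).

We pass from $L^2$ bounds to pointwise bounds by Sobolev interpolation. For any $\varepsilon>0$ and sufficiently large $j$,
$$|u(X)|\le C_\varepsilon\|u\|_{L^2(B(X,1))}^{1-\varepsilon}\|u\|_{H^j}^\varepsilon. \tag{B1}$$
As functions of the coordinates other than $x$, the coefficients $c_n$ have Sobolev norms bounded by those of $\Omega$. Also, $F(r',n)\ge(1-2/r)F(r,n)$ when $|r'-r|\le1$. Lemma 3 and (B1) therefore give, for every $\varepsilon,L>0$ and large $r$,
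$$|c_n(r)|\le Ce^{-(1-\varepsilon)F(r,n)}, \tag{B2}$$
$$|c_n(r)|\le C\|(1-P)\Omega\|^{1-\varepsilon}\qquad(n\ge\Lambda). \tag{B3}$$

### 1. Decay for real $x$

For fixed $T$, we show that
$$|f_r(x)|\le e^{-r^2/2-\kappa rx^2/2+o(r^2)}\qquad(|x|\le T\sqrt r). \tag{B4}$$

Let $X^*$ be the slice point $x=0$, and let $\mathcal B$ be the ball of radius $\eta r$ around it, with $\eta$ small. The derivative of $\mathcal C$ is linear in $X$ and has norm $\kappa r$ at $X^*$. In $\mathcal B$, it follows that
$$|\nabla V|^2\le2\kappa_\eta^2r^2V,\qquad\kappa_\eta=\kappa+C\eta.$$
Define
$$\chi=\Big(1-\frac{|X-X^*|^2}{\eta^2r^2}\Big)_+,\qquad\Psi=\min\Big\{\frac V{\kappa_\eta r},\ \kappa T^2r^2\chi^2\Big\}.$$
On the first branch, $|\nabla\Psi|^2\le2V$. On the second, $|\nabla\Psi|^2\le C_{\eta,T}\,r^2\chi^2\le C'_{\eta,T}V/r$. Thus $|\nabla\Psi|^2\le2V$ almost everywhere for large $r$.

For real Lipschitz $u$ of compact support, the eigenvalue equation and integration by parts give
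$$\int u^2\big(V+\tfrac12|X|^2-C|X|-C\big)|\Omega|^2\le\tfrac12\int|\nabla u|^2|\Omega|^2.$$
Take $u=\zeta e^\Psi$, where $\zeta$ equals 1 on $\mathcal B$ and decreases linearly to zero across a shell of unit thickness. For large $r$,
$$\int_{\mathcal B}e^{2\Psi}|\Omega|^2\le\int_{\rm shell}|\Omega|^2\le Ce^{-(1-\varepsilon)((1-\eta)r-1)^2},$$
where the last step uses Lemma 3.

Within unit distance of a slice point with $|x|\le T\sqrt r$, the first branch is active, and
$$\Psi=\kappa^2rx^2/(2\kappa_\eta)+O(r^{3/2}).$$
Apply (B1) and take $\varepsilon,\eta$ arbitrarily small. This proves (B4).

### 2. Growth for complex $x$

Integrate the equation $h_n''=(\zeta^2-2n-1)h_n$ vertically from the real axis, where $|h_n|\le1$ and $|h_n'|\le\sqrt{2n+2}$. This gives
$$|h_n(\zeta)|\le3\,e^{|{\rm Im}\,\zeta|(\sqrt{2n}+1+|\zeta|)}.$$
By (B2), $f_r$ is entire.

Put $\zeta=\sqrt r\,z$, with $z=z_1+iz_2$ in a fixed disc, and write $n=\kappa r^3y$. For large $L$, the terms with $n>(L\kappa r)^3$ sum to $O(e^{-r^2})$. There are $O(r^3)$ other terms, and each satisfies
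$$r^{-2}\log|c_nh_n(\zeta)|\le-\tfrac12+\tfrac\kappa2z_2^2-\big(\sqrt y-|z_2|\sqrt{\kappa/2}\big)^2+o(1). \tag{B5}$$

Define the subharmonic function
$$u_r(z)=r^{-2}\log|f_r(\sqrt r\,z)|+\tfrac12+\tfrac\kappa2{\rm Re}\,z^2.$$
Equations (A1), (B4) and (B5) give, locally uniformly as $r\to\infty$,
$$u_r(0)\ge-o(1),\qquad u_r(z_1)\le o(1),\qquad u_r(z)\le\tfrac\kappa2z_1^2+o(1). \tag{B6}$$

These bounds imply that $u_r\le o(1)$ on every compact set. To see this, choose $0<\vartheta<\pi/2$ and $2<\beta<\pi/\vartheta$. In the sector $0\le\arg z\le\vartheta$, compare $u_r$ with the harmonic function
$$\tfrac\kappa2z_1z_2\cot\vartheta+\varepsilon\,{\rm Re}\big(ze^{-i\vartheta/2}\big)^\beta.$$
By (B6), this function dominates $u_r$ up to $o(1)$ on both rays and on a sufficiently large fixed arc. The maximum principle extends the bound to the interior.

For $\vartheta\le\arg z\le\pi/2$, Eq. (B6) directly gives $u_r\le\frac\kappa2|z|^2\cos^2\vartheta+o(1)$. Now take $r\to\infty$, then $\varepsilon\to0$, and then $\vartheta\to\pi/2$. The other quadrants are treated in the same way.

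### 3. The tail cannot be smaller

Set $r=(\Lambda/\kappa)^{1/3}$, so that $R\Lambda^{2/3}=3r^2$. If the lower bound in (10) fails, there are $\delta>0$ and a sequence $\Lambda\to\infty$ with
$$\|(1-P)\Omega\|\le e^{-(3/2+3\delta)r^2}.$$
By (B3), $|c_n|\le Ce^{-(3/2+2\delta)r^2}$ for $y\ge1$. For $1\le y\le1+\delta$, this lowers the right side of (B5) by at least $\delta$.

Consider the segment
$$J=\{iz_2:\ z_2>0,\ \ 1+\delta/3\le\kappa z_2^2/2\le1+2\delta/3\}.$$
For $z\in J$ and $y\notin[1,1+\delta]$, the square in (B5) is bounded away from zero. Hence $u_r\le-\delta'+o(1)$ on $J$, for some $\delta'>0$.

Apply the maximum principle in a fixed disc with $J$ removed. The segment has positive harmonic measure $\omega$ as seen from the origin, and $u_r\le o(1)$ on the outer circle. Therefore
$$u_r(0)\le-\omega\delta'+o(1),$$
which contradicts (B6). This proves the lower bound in (10) and completes the proof of Theorem 2. ∎
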